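\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bb}{{\bf b}}
\newcommand{\be}{{\bf e}}
\newcommand{\bpsi}{{\boldsymbol\psi}}
\newcommand{\bchi}{{\boldsymbol\chi}}
\newcommand{\bphi}{{\boldsymbol\varphi}}
\newcommand{\bom}{{\boldsymbol\omega}}
\newcommand{\bet}{{\boldsymbol\eta}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
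\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Sharp stress asymptotics in Stokes flow]{Sharp stress asymptotics for a rigid particle close to the boundary in Stokes flow in dimensions $d\geq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rigid particle is freely suspended in a Stokes flow at distance $\ep$ from the wall of a container in $\R^d$, $d\ge3$. For arbitrary boundary data and arbitrary shapes with nondegenerate contact, we prove pointwise bounds for the derivatives of every order of the velocity and the pressure, and we find the leading terms of the velocity gradient and the pressure. The Cauchy stress blows up exactly like $\ep^{-3/2}|\ln\ep|^{-1}$, $\ep^{-3/2}$, $\ep^{-2}|\ln\ep|^{-1}$ and $\ep^{-2}$ for $d=3$, $d=4$, $d=5$ and $d\geq6$, respectively, unless the data lie in a proper closed subspace, whose codimension we compute. This solves a problem posed by Li, Xu and Zhang. The same results hold for two adjacent particles, without symmetry assumptions.
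\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and Problem Formulation}\label{sub11}
When a solid particle in a viscous fluid nearly touches a wall or another particle, large stresses develop in the film of fluid between them. This paper determines their size and shape for the steady Stokes system
$$\mu\Delta\bu=\nabla p,\qquad\nabla\cdot\bu=0$$
in dimension $d\ge3$, as the width $\ep$ of the gap tends to zero.

The formal theory is classical; see Goldman, Cox and Brenner \cite{GCB} for a sphere near a plane and Cox \cite{Cox} for general surfaces. Hillairet and Kela\"{\i} \cite{HK} justified the lubrication approximation in the energy norm. The pointwise theory began with Ammari, Kang, Kim and Yu \cite{AKKY}, who treated two disks. Li and Xu \cite{LX2,LX} adapted an energy iteration from linear elasticity \cite{BLL} to two convex particles. In dimension three they obtained the rate $(\ep|\ln\ep|)^{-1}$ for $\nabla\bu$ and, under symmetry assumptions, the rate $\ep^{-1}$ for the Cauchy stress. Zhao \cite{Zhao} studied the stress concentration factors for a symmetric parabolic gap.

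Dong, Li, Teng and Zhang \cite{DLTZ2,DLTZ} estimated higher derivatives between two particles. In dimension three, \cite[Theorem 1.2]{DLTZ} covers radial profiles and derivatives of $\bu$ up to order seven. Higher orders and lower bounds are obtained there under further symmetry, and the optimality of the general estimate is left open. We refer to the introduction of \cite{DLTZ} for more literature, including an asymptotic formula of Li, Zhang and Zhang that we know only from that account.

Our starting point is the paper \cite{LXZ} of Li, Xu and Zhang on a particle near the wall; see \cite{LXZ2} for $d=2$. For $d=3$ and boundary data equal to a monomial near the contact point, they bound $\nabla\bu$, $\nabla^2\bu$, $p$ and $\nabla p$ from above, with rates depending on the monomial. They bound $\nabla\bu$ from below on the assumption that a certain functional of the data is nonzero, and they give upper bounds for $d\ge4$. The lower bounds and the optimal rates for the pressure and the Cauchy stress are posed as a problem in \cite[Remark 1.9]{LXZ}. We solve it for general data and shapes, in every dimension $d\geq3$ and for derivatives of every order.

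We now fix the setting. Let $m\ge1$ be an integer, let $0<\alpha<1$, and write $x=(x',x_d)$. Let $D_1^0\subset D\subset\R^d$ be bounded domains of class $C^{m+1,\alpha}$ such that $\partial D_1^0\cap\partial D=\{0\}$ and $\Omega^0:=D\setminus\overline{D_1^0}$ is connected. Near the origin let $D=\{x_d>h(x')\}$ and $D_1^0=\{x_d>h_1(x')\}$, where $h$, $h_1$ and their gradients vanish at $0$. We assume that the contact is nondegenerate:
$$K:=\tfrac12\nabla^2h(0),\qquad K_1:=\tfrac12\nabla^2h_1(0),\qquad M:=K_1-K\ \text{ is positive definite}.$$
No convexity or symmetry is required. Fix $R>0$ so small that this description is valid, and $\nabla^2(h_1-h)\ge M$, for $|x'|\le2R$. For small $\ep>0$ put
$$D_1:=D_1^0+\ep\be_d,\qquad\Omega:=D\setminus\overline{D_1},$$
$$\Omega_r:=\{x:\ h(x')<x_d<\ep+h_1(x'),\ |x'|<r\},\qquad r\le2R.$$
For $\ep=0$ the last set is denoted by $\Omega^0_r$. The gap width, its quadratic approximation and the relative height are
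$$H(x'):=\ep+h_1(x')-h(x'),\quad\delta(x'):=\ep+x'\cdot Mx',\quad k(x):=\frac{x_d-h(x')}{H(x')}.$$

Let $e(\bu)=\frac12(\nabla\bu+(\nabla\bu)^{\rm T})$, and let $\sigma[\bu,p]=2\mu e(\bu)-p\mathbb I$ be the Cauchy stress. The space $\Psi$ of rigid motions consists of the fields
\begin{equation}\label{rigid}
\bpsi(x)=\big(\bU+Ax'-x_d\,\bom,\ V+\bom\cdot x'\big),
\end{equation}
where $\bU,\bom\in\R^{d-1}$, $V\in\R$ and $A^{\rm T}=-A$. We study
\begin{equation}\label{main}
\begin{cases}
\nabla\cdot\sigma[\bu,p]=0,\quad\nabla\cdot\bu=0&\text{in }\Omega,\\
\bu\text{ coincides with an element of }\Psi&\text{on }\overline{D_1},\\
\int_{\partial D_1}\bchi\cdot\sigma[\bu,p]\nu=0&\text{for all }\bchi\in\Psi,\\
\bu=\bphi&\text{on }\partial D,
\end{cases}
\end{equation}
where $\nu$ is the outer normal of $D_1$ or of $D$. We call $\bphi$ \emph{admissible} if $\bphi\in C^{m+1,\alpha}(\partial D;\R^d)$ and $\int_{\partial D}\bphi\cdot\nu=0$. Pressures in $\Omega$ are normalized to have mean zero on a fixed ball compactly contained in $\Omega^0$. Constants $C$ may depend on $d,m,\alpha,\mu,R,D,D_1^0$ and this ball, but never on $\ep$.

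\subsection{Upper Bounds}
Split $\Psi=\Psi_1\oplus\Psi_2\oplus\Psi_3$, where in \eqref{rigid} only $A$ is present for $\Psi_1$ (spinning), only $(\bU,\bom)$ for $\Psi_2$ (sliding and rolling), and only $V$ for $\Psi_3$ (squeezing). There is a unique $\bpsi_\varphi\in\Psi_2\oplus\Psi_3$ such that $\bphi-\bpsi_\varphi$ and the tangential gradient of its last component vanish at the origin. We subtract this motion and then decompose as in \cite{BJL,LXZ}:
\begin{equation}\label{decomp}
\bu=\bpsi_\varphi+\bu_{\bpsi^\ep}+\bu_0,\qquad p=p_{\bpsi^\ep}+p_0,\qquad\bpsi^\ep:=\bu|_{D_1}-\bpsi_\varphi\in\Psi.
\end{equation}
Here $(\bu_\bpsi,p_\bpsi)$ and $(\bu_0,p_0)$ solve the Stokes system in $\Omega$ with
$$\bu_\bpsi=\bpsi,\quad\bu_0=0\quad\text{on }\partial D_1;\qquad\bu_\bpsi=0,\quad\bu_0=\bphi-\bpsi_\varphi\quad\text{on }\partial D.$$
Define a weight $\Theta(x')$ and a rate $\Lambda$, comparable to $\max\Theta$, by the table
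$$\renewcommand{\arraystretch}{2.1}
\begin{array}{c|cccc}
&d=3&d=4&d=5&d\ge6\\ \hline
\Theta&\dfrac1{|\ln\ep|\,\delta}+\dfrac1{\sqrt\delta}&\ \dfrac1\delta\ &\dfrac1{|\ln\ep|\,\delta^{3/2}}+\dfrac1\delta&\dfrac1{\delta^{3/2}}\\
\Lambda&\dfrac1{\ep|\ln\ep|}&\dfrac1\ep&\dfrac1{\ep^{3/2}|\ln\ep|}&\dfrac1{\ep^{3/2}}
\end{array}$$

\begin{theorem}\label{thm1}
Let $d\ge3$, let $\bphi$ be admissible with $\|\bphi\|_{C^{m+1,\alpha}(\partial D)}\le1$, and let $(\bu,p)$ solve \eqref{main}. For sufficiently small $\ep$ we have, in $\Omega_R$,
$$|\nabla\bu|\le C\Theta,\qquad|p|\le\frac{C\Theta}{\sqrt\delta},\qquad|\nabla^{j+1}\bu|+|\nabla^jp|\le\frac{C\Theta}{\delta^{(j+1)/2}}\quad(1\le j\le m).$$
In $\Omega\setminus\Omega_R$ these quantities are bounded by $C$. In particular,
$$\|\nabla^j\sigma[\bu,p]\|_{L^\infty(\Omega)}\le C\Lambda\ep^{-(j+1)/2},\qquad0\le j\le m.$$
\end{theorem}

\begin{remark}
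The case $d=3$, $m=1$ contains \cite[Theorem 1.1]{LXZ} and shows that its best rates hold for all data. The larger bounds given there are $\ep^{-1}$ and $\ep^{-2}$ for $\nabla\bu$ and $\nabla^2\bu$ when $\bphi=x_i\be_3$ near $0$, and $\ep^{-3/2}$ for $p$ for several monomials. Each is improved by a factor $|\ln\ep|$.

For $d\ge4$, \cite[Theorem 1.7]{LXZ} gives the rates $\ep^{-3/2}$ for $\nabla\bu$ and $\ep^{-2}$ for $p$. We gain a factor $\ep^{-1/2}$ for $d=4$ and a factor $|\ln\ep|$ for $d=5$, and we show below that those rates are optimal for $d\ge6$. (For $d\ge5$ and very close to the axis $x'=0$, the pointwise gradient bound stated in \cite{LXZ} is smaller than $\Theta$; we claim no improvement there.) Dimensions four and five are special because the energy of the squeezing motion still diverges.
\end{remark}

\subsection{Asymptotics and Lower Bounds}
To a rigid motion \eqref{rigid} we attach the vector
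\begin{equation}\label{defb}
\bb:=6\big(M+2(\tr M)\mathbb I\big)^{-1}\big((K_1+K)\bU-\bom\big).
\end{equation}
Thus $(\bU,\bb)$ are coordinates on $\Psi_2$. We shall prove that, as $\ep\to0$, the motion $\bpsi^\ep$ tends to some $\bpsi^*$, with parameters $\bU^*,\bb^*,V^*$, and that $(\bu,p)$ tends to a Stokes flow $(\bu^*,p^*)$ in $\Omega^0$. For $d\le5$ the limit flow may exert a force on the particle. Put
\begin{equation}\label{defF}
\cF(\bchi):=\lim_{r\to0}\int_{\partial D_1^0\setminus\overline{\Omega^0_r}}\bchi\cdot\sigma[\bu^*,p^*]\nu
\end{equation}
for $\bchi\in\Psi_2$ if $d=3$, and for $\bchi=\be_d$ if $d=4,5$. For $d=3$ define the tangential force $\cF'\in\R^2$ and the moment $\cT\in\R^2$ about the contact point by
$$\cF'_i:=\cF(\be_i),\qquad\cT_i:=\cF(x_i\be_3-x_3\be_i),\qquad i=1,2.$$
The \emph{blow-up factor} $\cB[\bphi]=(\hat\bU,\hat\bb,\hat V)$ is
\begin{equation}\label{defB}
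\cB[\bphi]:=\begin{cases}
\frac{\sqrt{\det M}}{\pi\mu}\big(\cF'+(K_1+K)\cT,\ -2M\cT,\ 0\big),&d=3,\\[3pt]
\big(\bU^*,\ \bb^*,\ \frac{\tr M\sqrt{\det M}}{3\pi^2\mu}\,\cF(\be_4)\big),&d=4,\\[3pt]
\big(0,\ 0,\ \frac{\tr M\sqrt{\det M}}{3\pi^2\mu}\,\cF(\be_5)\big),&d=5,\\[3pt]
(0,\ 0,\ V^*),&d\ge6.
\end{cases}
\end{equation}
It determines two profiles. For $y'\in\R^{d-1}$, $0\le t\le1$ and $\hat\delta:=1+y'\cdot My'$, let
$$\hat P(y'):=\frac{\hat\bb\cdot y'-3\hat V/\tr M}{\hat\delta^2},\qquad\hat{\bf S}(y',t):=\frac{\hat\bU}{\hat\delta}+\Big(t-\frac12\Big)\hat\delta\,\nabla\hat P(y').$$
Vectors in $\R^{d-1}$ are identified with horizontal vectors in $\R^d$.

\begin{theorem}\label{thm2}
For every admissible $\bphi$ the limits above exist, and $\cB$ is a bounded linear map. As $\ep\to0$, uniformly for $x\in\Omega_R$,
\begin{align*}
\nabla\bu(x)&=\Lambda\Big(\hat{\bf S}\big(x'/\sqrt\ep,k(x)\big)\otimes\be_d+o(1)\Big),\\
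p(x)&=\frac{\mu\Lambda}{\sqrt\ep}\Big(\hat P\big(x'/\sqrt\ep\big)+o(1)\Big),\\
\sigma[\bu,p](x)&=-\frac{\mu\Lambda}{\sqrt\ep}\Big(\hat P\big(x'/\sqrt\ep\big)\mathbb I+o(1)\Big).
\end{align*}
\end{theorem}

In dimension three the formula for the pressure reads
$$p(x)=-\frac{2\sqrt{\det M}}{\pi|\ln\ep|}\,\frac{M\cT\cdot x'}{(\ep+x'\cdot Mx')^2}+o\Big(\frac1{\ep^{3/2}|\ln\ep|}\Big).$$
The next theorem shows that the rates of Theorem \ref{thm1} are attained in \emph{every} geometry considered here, for an open dense set of data.

\begin{theorem}\label{thm3}
Let $\bphi$ be admissible and let $\ep$ be sufficiently small. All norms below are in $L^\infty(\Omega_R)$, and $c>0$ may depend on $\bphi$ but not on $\ep$.

(i) If $\cB[\bphi]\ne0$, then $\|\nabla\bu\|\ge c\Lambda$. Otherwise $\|\nabla\bu\|=o(\Lambda)$.

(ii) If $(\hat\bb,\hat V)\ne0$, then
\begin{equation}\label{lowp}
\inf_{c_0\in\R}\|p+c_0\|\ge\frac{c\Lambda}{\sqrt\ep},\qquad\inf_{c_0\in\R}\|\sigma[\bu,p+c_0]\|\ge\frac{c\Lambda}{\sqrt\ep},
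\end{equation}
and for $1\le j\le m$ each of $\|\nabla^{j+1}\bu\|$, $\|\nabla^jp\|$ and $\|\nabla^j\sigma[\bu,p]\|$ is at least $c\Lambda\ep^{-(j+1)/2}$. If $(\hat\bb,\hat V)=0$, the two infima in \eqref{lowp} are $o(\Lambda/\sqrt\ep)$.

(iii) The admissible data with $\cB[\bphi]=0$ form a closed subspace of codimension $4$, $7$, $1$ for $d=3$, $d=4$, $d\ge5$, respectively. Those with $(\hat\bb,\hat V)=0$ form a closed subspace of codimension $2$, $4$, $1$. Every value of $\cB$ is attained by data supported in any prescribed nonempty open subset of $\partial D\setminus\{0\}$.
\end{theorem}

Thus, for $d=3$, the Cauchy stress has exact order $\ep^{-3/2}|\ln\ep|^{-1}$ if and only if $\cT\neq0$.

\subsection{Two Adjacent Particles}
Let now $D_1^0,D_2\Subset D$ be $C^{m+1,\alpha}$ domains whose closures meet only at $0$, with $D\setminus\overline{D_1^0\cup D_2}$ connected. Let $h$ describe $\partial D_2$ near $0$, and keep the assumptions on $h$ and $h_1$. Put $D_1=D_1^0+\ep\be_d$ and $\Omega=D\setminus\overline{D_1\cup D_2}$, and impose the second and third lines of \eqref{main} on both particles. Let $\bpsi^\ep$ be the rigid motion of $D_1$ minus that of $D_2$.

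\begin{theorem}\label{thm4}
Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} hold for two particles. If moreover $d=3$, $h$ and $h_1$ are radial, and $\|\bphi\|_{C^{m+1,\alpha}}\le1$, then in $\Omega_R$
\begin{equation}\label{radial}
|\nabla^{j+1}\bu|+|\nabla^jp|\le\frac C{|\ln\ep|}\,\delta^{-\frac{j+3}2}+C\delta^{-\frac{j+1}2},\qquad1\le j\le m.
\end{equation}
\end{theorem}

Estimate \eqref{radial} appears in \cite[Theorem 1.2]{DLTZ} for $j\le6$. Theorem \ref{thm4} removes this restriction and answers the question of optimality in \cite[Remark 1.6]{DLTZ}.

We do not use the energy iteration of \cite{LX,LXZ}. A Poiseuille flow vanishes on two parallel plates and does not decay along them, so the flux through the gap needs an estimate of its own. We show that any solution vanishing on both walls is close, on the scale $H$, to a Poiseuille flow. Its pressure then satisfies the Reynolds equation with a small error, and the maximum principle closes the estimate. Reducing a thin gap problem to a degenerate equation in $x'$ is an idea familiar from the insulated conductivity problem \cite{DLY}. Auxiliary fields built on the Reynolds equation appear in \cite{HK,DLTZ}.

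Section \ref{sec2} proves this estimate in the narrow region. Section \ref{sec3} applies it to $(\bu_\bpsi,p_\bpsi)$ and $(\bu_0,p_0)$, and Section \ref{sec4} determines $\bpsi^\ep$. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Section \ref{sec5}, and Theorem \ref{thm4} in Section \ref{sec6}.

\section{Estimates in the narrow region}\label{sec2}

Replacing $p$ by $p/\mu$, we assume from now on that $\mu=1$. Put $n=d-1$ and $\rho(x')=(\ep+|x'|^2)^{1/2}$, so that $H$, $\delta$ and $\rho^2$ are comparable for $|x'|\le2R$. Primes denote horizontal components, derivatives and balls. Let $\cC_L:=B'_L\times(0,1)$, with points $y=(y',t)$.

We use the classical local estimates for
\begin{equation}\label{inhom}
-\Delta\bw+\nabla q={\bf f},\qquad\nabla\cdot\bw=g;
\end{equation}
see \cite{ADN}, \cite{GM} and \cite[Chapter IV]{Galdi}. Let $(\bw,q)\in H^1\times L^2$ solve \eqref{inhom} in a bounded domain $\mathcal O$. Let $\Gamma\subset\partial\mathcal O$ be a relatively open $C^{j+2,\alpha}$ portion, $j\ge0$, and let $\mathcal O'\Subset\mathcal O\cup\Gamma$. Then
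\begin{multline}\label{schauder}
\|\bw\|_{C^{j+2,\alpha}(\mathcal O')}+\|\nabla q\|_{C^{j,\alpha}(\mathcal O')}\\
\le C\big(\|\bw\|_{L^2(\mathcal O)}+\|{\bf f}\|_{C^{j,\alpha}(\mathcal O)}+\|g\|_{C^{j+1,\alpha}(\mathcal O)}+\|\bw\|_{C^{j+2,\alpha}(\Gamma)}\big).
\end{multline}
If $g=0$ and $\bw=0$ on $\Gamma$, then also
\begin{equation}\label{H2}
\|\bw\|_{H^2(\mathcal O')}+\|\nabla q\|_{L^2(\mathcal O')}\le C\big(\|\bw\|_{L^2(\mathcal O)}+\|{\bf f}\|_{L^2(\mathcal O)}\big).
\end{equation}

\subsection{Approximation by Poiseuille flows}
For $\xi\in\R^n$, the field $\bW_\xi:=-\frac12t(1-t)\xi$ is a Stokes flow with pressure gradient $\xi$.

\begin{lemma}\label{slab}
Let $L\ge16$. Let $(\bW,\Pi)\in C^{2,\alpha}(\overline{\cC_L})\times C^{1,\alpha}(\overline{\cC_L})$ satisfy $-\Delta\bW+\nabla\Pi={\bf F}$ and $\nabla\cdot\bW=G$, with $\bW=0$ for $t=0,1$. Then there is $\xi\in\R^n$ such that
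\begin{multline*}
\|\bW-\bW_\xi\|_{C^{2,\alpha}(\cC_1)}+\|\nabla\Pi-\xi\|_{C^{0,\alpha}(\cC_1)}\\
\le CL^{-1}\|\nabla\bW\|_{L^\infty(\cC_L)}+CL^d\big(\|{\bf F}\|_{C^{0,\alpha}(\cC_L)}+\|G\|_{C^{1,\alpha}(\cC_L)}\big),
\end{multline*}
where $C=C(d,\alpha)$.
\end{lemma}

\begin{proof}
{\bf Step 1. The homogeneous system.} Let $(\bW,\Pi)$ be an $H^1\times L^2$ solution in $\cC_l$, $l\ge8$, with ${\bf F}=0$, $G=0$ and $\bW=0$ for $t=0,1$. It is smooth up to the two plates. For $0<r<s<l$ take $\eta\in C_c^\infty(B'_s)$ with $0\le\eta\le1$, $\eta=1$ on $B'_r$ and $|\nabla^j\eta|\le C(s-r)^{-j}$ for $j=1,2$. Let ${\bf Y}=\partial_i\bW$ with $i\le n$. We test the equation of ${\bf Y}$ with $\eta^2{\bf Y}$ and use $\partial_i\Pi=\Delta\bW^{(i)}$:
\begin{align*}
\int|\nabla(\eta{\bf Y})|^2&=\int|\nabla\eta|^2|{\bf Y}|^2+2\int\partial_i\Pi\,\nabla\eta\cdot\eta{\bf Y}\\
&=\int|\nabla\eta|^2|{\bf Y}|^2-2\int\nabla\bW^{(i)}\cdot\nabla(\nabla\eta\cdot\eta{\bf Y}).
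\end{align*}
Since $|{\bf Y}|\le|\nabla\bW|$, Young's inequality gives
$$\|\nabla\partial_i\bW\|_{L^2(\cC_r)}\le C(s-r)^{-1}\|\nabla\bW\|_{L^2(\cC_s)}.$$
Horizontal derivatives solve the same problem. Hence $\|\nabla(\nabla')^j\bW\|_{L^2(\cC_{l/2})}\le C_jl^{-j}\|\nabla\bW\|_{L^2(\cC_l)}$ for every $j$. The scaled Sobolev inequality in $B'_{l/2}$, applied for each $t$, yields
$$\|\nabla\nabla'\bW\|_{L^2(\cC_2)}\le C\theta,\qquad\theta:=l^{-1-n/2}\|\nabla\bW\|_{L^2(\cC_l)}.$$
By Poincar\'e's inequality and \eqref{schauder},
$$\|\nabla'\bW\|_{C^3(\cC_1)}+\|\nabla\nabla'\Pi\|_{L^\infty(\cC_1)}\le C\theta.$$
It follows that $\bW^{(d)}=-\int_0^t\nabla'\cdot\bW'$ is $O(\theta)$ in $C^3(\cC_1)$, and that $\partial_t\Pi=\Delta\bW^{(d)}$ is $O(\theta)$ in $C^1(\cC_1)$. With $\xi=\nabla'\Pi(0)$ we get $\|\nabla\Pi-\xi\|_{C^1(\cC_1)}\le C\theta$. Finally, $\bW-\bW_\xi$ vanishes for $t=0,1$, and
$$\nabla'(\bW-\bW_\xi)=\nabla'\bW,\qquad\partial_t^2(\bW-\bW_\xi)=\nabla\Pi-\xi-\Delta'\bW.$$
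Therefore $\|\bW-\bW_\xi\|_{C^3(\cC_1)}\le C\theta$.

{\bf Step 2. The general case.} Let $N=\|{\bf F}\|_{C^{0,\alpha}}+\|G\|_{C^{1,\alpha}}$. Subtract a constant from $G$ on $\cC_L\setminus\cC_{L/2}$ to obtain a function $G_1$ with mean zero and $|G_1|\le CN$. By Bogovskii's theorem \cite[Section III.3]{Galdi}, there is ${\bf B}\in H^1_0(\cC_1)$ with $\nabla\cdot{\bf B}=G_1(Ly',t)$ and $\|{\bf B}\|_{H^1}\le CN$. The field $(L{\bf B}',{\bf B}^{(d)})(y'/L,t)$ belongs to $H^1_0(\cC_L)$, has divergence $G_1$, and has norm at most $CL^{1+n/2}N$.

The Poincar\'e constant of $H^1_0(\cC_L)$ is bounded independently of $L$. So the solution $(\bW_1,\Pi_1)\in H^1_0(\cC_L)\times L^2(\cC_L)$ with data $({\bf F},G_1)$ satisfies $\|\bW_1\|_{H^1}\le CL^{1+n/2}N$. By \eqref{schauder}, the same bound holds for $\|\bW_1\|_{C^{2,\alpha}(\cC_1)}+\|\nabla\Pi_1\|_{C^{0,\alpha}(\cC_1)}$. Now apply Step 1 to $(\bW-\bW_1,\Pi-\Pi_1)$ with $l=L/2$. For this pair $\theta\le CL^{-1}\|\nabla\bW\|_{L^\infty}+CN$, and the lemma follows.
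\end{proof}

\subsection{The Reynolds equation}
Let $\cL\phi:=\nabla\cdot(H^3\nabla\phi)$ for functions of $x'$. For $-1<\gamma\le3$ and $s=(1+\gamma)/2\in(0,2]$, the inequality $\Delta H\ge\tr M$ gives the barrier
\begin{equation}\label{barrier}
-\cL H^{-s}=sH^{1-s}\big(H\Delta H+(2-s)|\nabla H|^2\big)\ge c_\gamma\rho^{3-\gamma}\quad\text{in }B'_{2R},
\end{equation}
with $c_\gamma>0$. Note that $H^{-s}$ is comparable to $\rho^{-1-\gamma}$. We use the scaled norms
$$\|\phi\|^*_{j,\tau}(z'):=\|\phi(z'+\rho(z')\,\cdot)\|_{C^{j,\tau}(B'_{1/2})}.$$
The function $\rho$ is $1$-Lipschitz, so it is comparable to $\rho(z')$ on $B'_{\rho(z')/2}(z')$. After this ball is rescaled to $B'_{1/2}$, the operator $\rho(z')^{-4}\cL$ is uniformly elliptic, with coefficient bounded in $C^{m+1,\alpha}$.

\begin{lemma}\label{reynolds}
Let $-1<\gamma\le3$, $0<\tau<1$ and $\sqrt\ep\le r\le R/4$. Let $\phi\in C^{1,\tau}(B'_{4r})$ solve $\cL\phi=\nabla\cdot\Phi+\Phi_0$ weakly. Assume that $\|\Phi\|^*_{0,\tau}\le N\rho^{4-\gamma}$ and $|\Phi_0|\le N\rho^{3-\gamma}$ on $\overline{B'_{2r}}$. Then
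$$|\nabla\phi|\le C\Big(N+r^{1+\gamma}\osc_{\partial B'_{2r}}\phi\Big)\rho^{-2-\gamma}\quad\text{on }\overline{B'_r},$$
with $C$ independent of $r$ and $\ep$.
\end{lemma}

\begin{proof}
Take a Whitney partition of unity $\{\eta_i\}$ on $B'_{2r}$ with bounded overlap. Here $\eta_i$ is supported in $B'_{\rho_i/4}(z_i')$, $|z_i'|\le2r$, $\rho_i=\rho(z_i')$, and $|\nabla^j\eta_i|\le C\rho_i^{-j}$ for $j\le2$. Solve $\cL\phi_i=\nabla\cdot\Phi$ in $B'_{\rho_i/2}(z_i')$ with zero boundary values. The $C^{1,\tau}$ estimates for equations in divergence form \cite[Section 8.11]{GT} give
$$|\phi_i|+\rho_i|\nabla\phi_i|\le CN\rho_i^{-1-\gamma}.$$
We may assume that $\phi$ vanishes at a point of $\partial B'_{2r}$. In $B'_{2r}$ the function $\tilde\phi=\phi-\sum\eta_i\phi_i$ satisfies
$$|\cL\tilde\phi|=\Big|\Phi_0-\sum_i\big(2H^3\nabla\eta_i\cdot\nabla\phi_i+\phi_i\cL\eta_i\big)\Big|\le CN\rho^{3-\gamma}.$$
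By \eqref{barrier} and the weak maximum principle, $\tilde\phi$, and hence $\phi$, is bounded in $B'_{2r}$ by $C(N+r^{1+\gamma}\osc_{\partial B'_{2r}}\phi)\rho^{-1-\gamma}$. For $|z'|\le r$ the ball $B'_{\rho(z')/2}(z')$ lies in $B'_{2r}$, and the interior $C^{1,\tau}$ estimate in this ball finishes the proof.
\end{proof}

\subsection{The weighted estimate}
We use $(x',t)$, $t=k(x)$, as coordinates in the narrow region, and denote the corresponding partial derivatives by $\tilde\partial_i$ and $\partial_t$. Thus
\begin{equation}\label{chain}
\partial_{x_i}=\tilde\partial_i-\frac{\partial_ih+t\,\partial_iH}H\,\partial_t\quad(i\le n),\qquad\partial_{x_d}=\frac1H\,\partial_t.
\end{equation}
Given $z'$, put $\lambda=H(z')$ and define the chart
$$\Xi_z(y',t):=\big(x',\,h(x')+tH(x')\big),\qquad x'=z'+\lambda y'.$$
Below, functions are families depending on $\ep$ and possibly on other parameters, and all bounds and smallness thresholds are uniform over the family. For $\kappa\in\R$ and $0\le j\le m+1$ we write $F\in\cS_j^\kappa$ if, for all sufficiently small $|z'|$ and $\ep$,
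$$\|(\tilde\partial^\beta\partial_t^lF)\circ\Xi_z\|_{C^{0,\alpha}(\cC_1)}\le C\rho(z')^{\kappa-|\beta|}\qquad\text{whenever }|\beta|+l\le j.$$
These classes decrease as $\kappa$ increases. A function of $x'$ with $\|F\|^*_{j,\alpha}\le C\rho^\kappa$ belongs to $\cS^\kappa_j$. In particular $h,H\in\cS^2_{m+1}$, $H^{-1}\in\cS^{-2}_{m+1}$ and $\rho^{\pm1}\in\cS^{\pm1}_{m+1}$; also $k\in\cS^0_{m+1}$. By Leibniz' rule and \eqref{chain},
\begin{equation}\label{rules}
\cS_j^\kappa\cdot\cS_j^{\tilde\kappa}\subset\cS_j^{\kappa+\tilde\kappa},\qquad\nabla'\cS_j^\kappa\subset\cS_{j-1}^{\kappa-1},\qquad\partial_{x_d}\cS_j^\kappa\subset\cS_{j-1}^{\kappa-2}.
\end{equation}

\begin{prop}\label{key}
Let $-1<\gamma_0<\gamma\le3$, $0\le j\le m-1$ and $0<r_0\le R$. Let $(\bw,q)\in C^{j+2,\alpha}(\overline{\Omega_{r_0}})\times C^{j+1,\alpha}(\overline{\Omega_{r_0}})$ solve \eqref{inhom}, with $\bw=0$ on the top and bottom boundaries. Assume that for each $s>0$ these norms, taken on $\Omega_{r_0}\setminus\Omega_s$, are bounded as $\ep\to0$. Assume also that
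$${\bf f},\nabla g\in\cS_j^{-2-\gamma_0},\qquad g\in\cS_j^{-\gamma_0},\qquad\bar g:=\int_h^{\ep+h_1}g\,dx_d\in\cS_j^{3-\gamma_0}.$$
Then
\begin{equation}\label{keyest}
\nabla^l\bw\in\cS_j^{2-\gamma-2l}\quad(l=0,1,2),\qquad\nabla q\in\cS_j^{-2-\gamma},
\end{equation}
and $|q|\le C\rho^{-1-\gamma}$ in $\Omega_{r_0}$.
\end{prop}

\begin{proof}
Steps 1 and 2 treat $j=0$. Put $\bW=\lambda^{-1}\bw\circ\Xi_z$, $\Pi=q\circ\Xi_z$ and
$$E(z'):=\|\bW\|_{C^{2,\alpha}(\cC_1)}+\|\nabla\Pi\|_{C^{0,\alpha}(\cC_1)}.$$
For a small $r$ to be chosen, and for $\ep\le r^2$, let
$$N_1:=\sup_{|z'|\le r}\rho^\gamma E,\qquad N_2:=\sup_{r\le|z'|\le8r}\rho^\gamma E,\qquad N:=1+N_1+N_2.$$
By assumption $N_1$ is finite for each member of the family, and $N_2\le C(r)$. Until $r$ is fixed, $C$ is independent of $r$. Fix $\tau\in(0,\alpha]$ with
\begin{equation}\label{tau}
2(d+2)\tau\le\min\{1,\gamma-\gamma_0\}.
\end{equation}

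{\bf Step 1. Local approximation.} Let $|z'|\le4r$, $\rho=\rho(z')$ and $L=\rho^{-2\tau}$. If $r$ is small, then $L\ge16$ and $\lambda L\le\rho/2$. By \eqref{chain}, $\lambda\nabla_x=(\mathbb I+\mathcal E)\nabla_y$, where the nonzero entries of $\mathcal E$ are $\lambda/H-1$ and $-(\lambda/H)(\partial_ih+t\partial_iH)$. Since $|\nabla h|+|\nabla H|\le C\rho$, $\lambda\le C\rho^2$ and $h,H$ are bounded in $C^{2,\alpha}$, we have
$$\|\mathcal E\|_{C^{1,\alpha}(\cC_L)}\le CL\rho.$$
The charts centered at points of $B'_{\lambda L}(z')$ differ from $\Xi_z$ by a translation in $y'$ and a dilation in $y'$ with factor close to one. Hence
$$\|\bW\|_{C^{2,\alpha}(\cC_L)}+\|\nabla\Pi\|_{C^{0,\alpha}(\cC_L)}\le CN\rho^{-\gamma},$$
and likewise $\|\lambda{\bf f}\circ\Xi_z\|_{C^{0,\alpha}(\cC_L)}+\|g\circ\Xi_z\|_{C^{1,\alpha}(\cC_L)}\le C\rho^{-\gamma_0}$. Move the terms containing $\mathcal E$ to the right-hand side. Then $(\bW,\Pi)$ solves the system of Lemma \ref{slab} with
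$$\|{\bf F}\|_{C^{0,\alpha}(\cC_L)}+\|G\|_{C^{1,\alpha}(\cC_L)}\le C\rho^{-\gamma_0}+CLN\rho^{1-\gamma}.$$
By that lemma and \eqref{tau}, there is $\xi=\xi(z')$ such that
\begin{equation}\label{approx}
\begin{split}
&\|\bW-\bW_\xi\|_{C^{2,\alpha}(\cC_1)}+\|\nabla\Pi-\xi\|_{C^{0,\alpha}(\cC_1)}\\
&\qquad\le C\big(L^{-1}+L^d\rho^{\gamma-\gamma_0}+L^{d+1}\rho\big)N\rho^{-\gamma}\le CN\rho^{2\tau-\gamma}.
\end{split}
\end{equation}

{\bf Step 2. The equation for the pressure.} Define
$$\phi(x'):=q(x',h(x')),\qquad{\bf J}(x'):=\int_h^{\ep+h_1}\bw'\,dx_d,\qquad\Phi:=H^3\nabla\phi+12{\bf J}.$$
The boundary conditions give $\nabla\cdot{\bf J}=\bar g$. Therefore
$$\cL\phi=\nabla\cdot\Phi-12\bar g.$$
In the chart $\Xi_z$,
$$\Phi=\lambda H\Big(\frac{H^2}{\lambda^2}\nabla'\Pi(y',0)+12\int_0^1\bW'(y',t)\,dt\Big).$$
Now $\xi+12\int_0^1\bW_\xi\,dt=0$, and $H/\lambda=1+O(\rho)$ in $C^{0,\alpha}(B'_1)$. So \eqref{approx} gives
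$$\|\Phi(z'+\lambda\,\cdot)\|_{C^{0,\alpha}(B'_1)}\le CN\rho^{4+2\tau-\gamma},\qquad|z'|\le4r.$$
Passing from the scale $\lambda$ to the scale $\rho$ costs a factor $C(\rho/\lambda)^\tau\le C\rho^{-\tau}$ in the $C^{0,\tau}$ norm. Thus, on $\overline{B'_{2r}}$,
$$\|\Phi\|^*_{0,\tau}\le Cr^\tau N\rho^{4-\gamma},\qquad|\bar g|\le Cr^\tau\rho^{3-\gamma}.$$
The sphere $\partial B'_{2r}$ is connected because $d\ge3$, and on it $|\nabla\phi|\le E/H\le CN_2r^{-2-\gamma}$. Lemma \ref{reynolds} now yields
$$|\nabla\phi|\le C(N_2+r^\tau N)\rho^{-2-\gamma}\quad\text{on }\overline{B'_r}.$$
By \eqref{approx}, $|\xi|\le\lambda|\nabla\phi(z')|+CN\rho^{2\tau-\gamma}$ and $E(z')\le C|\xi|+CN\rho^{2\tau-\gamma}$. Consequently
$$N_1\le CN_2+Cr^\tau(1+N_1+N_2).$$
Fix $r$ with $Cr^\tau\le1/2$. Then $N_1$ is bounded, which is \eqref{keyest} for $j=0$. Integrating $\nabla q$ along the bottom from $|x'|=r$, and then vertically, gives $|q|\le C\rho^{-1-\gamma}$, because $\gamma>-1$.

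{\bf Step 3. Higher derivatives.} Let $1\le j\le m-1$, and assume the proposition for $j-1$ and all pairs of exponents. Choose $\gamma_1\in(\gamma_0,\gamma)$. Then \eqref{keyest} holds with $(j-1,\gamma_1)$ in place of $(j,\gamma)$. Fix $i\le n$ and write
$$Z:=\rho\,\tilde\partial_i=\zeta\cdot\nabla,\qquad\zeta=\rho\,\be_i+\rho(\partial_ih+k\,\partial_iH)\be_d.$$
Set
$$\tilde\bw:=H^{-1}\tilde\partial_i(\rho H\bw)-(\bw'\cdot\nabla\rho)\be_i=Z\bw+\mathbb B\bw,\qquad\tilde q:=Zq,$$
where $\mathbb B=H^{-1}\partial_i(\rho H)\mathbb I-\be_i\otimes\nabla\rho$. By \eqref{rules}, $\nabla\zeta\in\cS^0_{m-1}$ and $\mathbb B\in\cS^0_m$. The field $\tilde\bw$ vanishes on the top and bottom, and $(\tilde\bw,\tilde q)$ solves \eqref{inhom} with
\begin{align*}
\tilde{\bf f}&=Z{\bf f}-2\sum_l(\partial_l\zeta\cdot\nabla)\partial_l\bw-(\Delta\zeta\cdot\nabla)\bw+\sum_l\partial_lq\,\nabla\zeta^{(l)}-\Delta(\mathbb B\bw),\\
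\tilde g&=Zg+\sum_l\partial_l\zeta\cdot\nabla\bw^{(l)}+\nabla\cdot(\mathbb B\bw).
\end{align*}
By \eqref{rules}, $\tilde{\bf f},\nabla\tilde g\in\cS_{j-1}^{-2-\gamma_1}$ and $\tilde g\in\cS_{j-1}^{-\gamma_1}$. The flux of $\tilde\bw$ is
$$\tilde{\bf J}=H\int_0^1\tilde\bw'\,dt=\partial_i(\rho{\bf J})-({\bf J}\cdot\nabla\rho)\be_i.$$
Hence the vertical integral of $\tilde g$ equals $\nabla\cdot\tilde{\bf J}=\partial_i(\rho\bar g)\in\cS_{j-1}^{3-\gamma_0}$.

The induction hypothesis, with exponents $\gamma_1<\gamma$, therefore applies to $(\tilde\bw,\tilde q)$. Commuting $Z$ with $\nabla$ and using the bounds already known for $(\bw,q)$, we get
$$Z\nabla^l\bw\in\cS_{j-1}^{2-\gamma-2l}\quad(l=0,1,2),\qquad Z\nabla q\in\cS_{j-1}^{-2-\gamma}.$$
As $i$ is arbitrary, this controls all derivatives required in \eqref{keyest} except $\partial_t^j$. For that one, apply \eqref{schauder} in the dilated cell $\lambda^{-1}\Xi_z(\cC_2)$. Its top and bottom are uniformly $C^{m+1,\alpha}$ and lie at a distance comparable to one. We obtain $\|\bW\|_{C^{j+2,\alpha}(\cC_1)}+\|\nabla\Pi\|_{C^{j,\alpha}(\cC_1)}\le C\rho^{-\gamma}$, which completes the induction.
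\end{proof}

\section{Estimates of $(\nabla\bu_\bpsi,p_\bpsi)$ and $(\nabla\bu_0,p_0)$}\label{sec3}

In this section $(\bu,p)$ stands either for $(\bu_\bpsi,p_\bpsi)$, with $\bpsi\in\Psi_\gamma$, $\gamma\in\{1,2,3\}$ and $|\bpsi|\le1$, or for $(\bu_0,p_0)$, with $\|\bphi\|_{C^{m+1,\alpha}}\le1$. In the second case we set $\gamma=1$. The energy of $\bu$ need not be bounded as $\ep\to0$, so we estimate $\bu$ away from the origin by duality.

\begin{lemma}\label{outer}
For every $s\in(0,R]$, the pair $(\bu,p)$ is bounded in $C^{m+1,\alpha}\times C^{m,\alpha}$ on $\Omega\setminus\Omega_s$ as $\ep\to0$. For fixed data it converges locally uniformly in $\Omega^0$ to a Stokes flow, denoted by $(\bu^*_\bpsi,p^*_\bpsi)$ or $(\bu_0^*,p_0^*)$.
\end{lemma}

By these bounds the first derivatives converge too, as do the boundary values of $\bu$, $\nabla\bu$ and $p$ away from the origin. Here $\partial D_1$ is identified with $\partial D_1^0$ by translation.

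\begin{proof}
Fix a small $r>0$, and let ${\bf F}\in C_c^\infty(\Omega\setminus\overline{\Omega_r})$ with $\|{\bf F}\|_{L^2}\le1$. Solve
$$-\Delta\bw+\nabla q={\bf F},\quad\nabla\cdot\bw=0\quad\text{in }\Omega,\qquad\bw=0\quad\text{on }\partial\Omega.$$
Poincar\'e's inequality in $D$ gives $\|\bw\|_{H^1}\le C$. For fixed $s$ the domains $\Omega\setminus\overline{\Omega_s}$ are connected and uniformly Lipschitz. So \eqref{H2} bounds $(\bw,q)$ in $H^2\times H^1$ on them, and \eqref{schauder} bounds it in $C^{2,\alpha}\times C^{1,\alpha}$ on $\Omega_{r/2}\setminus\Omega_s$. Proposition \ref{key}, with $j=0$, $\gamma_0=-1/2$ and $\gamma=0$, gives
\begin{equation}\label{dual}
|\bw|\le C_r\rho^2,\qquad|\sigma[\bw,q]|\le C_r\rho^{-1}\le C_r|x'|^{-1}\qquad\text{in }\Omega_{r/2}.
\end{equation}
Since $n\ge2$, the function $|x'|^{-1}$ is locally integrable. With the trace theorem outside $\Omega_{r/2}$, we obtain $\|\sigma[\bw,q]\|_{L^1(\partial\Omega)}\le C_r$. Green's formula reads
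\begin{equation}\label{green}
\int_\Omega\bu\cdot{\bf F}=\int_{\partial D_1}\bu\cdot\sigma[\bw,q]\nu-\int_{\partial D}\bu\cdot\sigma[\bw,q]\nu.
\end{equation}
The boundary values of $\bu$ are bounded, so $\|\bu\|_{L^2(\Omega\setminus\Omega_r)}\le C_r$. The first assertion now follows from \eqref{schauder}.

Next fix ${\bf F}\in C_c^\infty(\Omega^0)$, and let $\tilde\bw$ be the difference of two subsequential limits of $\bw$. It is a Stokes flow in $\Omega^0$ that vanishes on $\partial\Omega^0\setminus\{0\}$ and obeys \eqref{dual} with $\rho=|x'|$. Integration by parts gives $\int_{\Omega^0\setminus\Omega^0_s}|e(\tilde\bw)|^2\le Cs^{n+2}$, so $\tilde\bw=0$. Thus the whole family $(\bw,q)$ converges. By \eqref{dual} and dominated convergence, so does the right side of \eqref{green}. Hence $\bu$ converges in distributions in $\Omega^0$. The uniform bounds and the normalization of $p$ give the second assertion.
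\end{proof}

For $\bpsi$ as in \eqref{rigid} and $\bb$ as in \eqref{defb}, put
$$P_\bpsi:=\frac{\bb\cdot x'-3V/\tr M}{\delta^2},\qquad{\bf S}_\bpsi:=\frac\bU\delta+\Big(k-\frac12\Big)\delta\,\nabla P_\bpsi.$$
These are the pressure and shear of classical lubrication theory \cite{Cox}; for scalar $K,K_1$ compare the auxiliary functions in \cite{LXZ}. Direct differentiation gives
\begin{equation}\label{explicit}
\begin{split}
\tfrac1{12}\nabla\cdot(\delta^3\nabla P_\bpsi)&=V-\tfrac16\big(M+2(\tr M)\mathbb I\big)\bb\cdot x'\\
&=V+\big(\bom-(K_1+K)\bU\big)\cdot x'.
\end{split}
\end{equation}

\begin{prop}\label{modes}
In $\Omega_R$ we have, for $1\le j\le m$,
\begin{equation}\label{modeup}
|\nabla\bu|+\rho|p|\le C\rho^{-\gamma},\qquad|\nabla^{j+1}\bu|+|\nabla^jp|\le C\rho^{-1-j-\gamma}.
\end{equation}
If $\bpsi\in\Psi_\gamma$ with $\gamma=2,3$, then moreover
\begin{equation}\label{modeas}
|\nabla\bu_\bpsi-{\bf S}_\bpsi\otimes\be_d|+\rho|p_\bpsi-P_\bpsi|\le C\rho^{\alpha-\gamma}.
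\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{outer} it suffices to consider small $|x'|$.

{\bf Step 1. The auxiliary pair.} Write the values of $\bu$ on the top and bottom as $({\bf a}^+,c^+)$ and $({\bf a}^-,c^-)$, where ${\bf a}^\pm(x')\in\R^n$ and $c^\pm(x')\in\R$. By the definitions of $\Psi_\gamma$ and $\bpsi_\varphi$,
$$\|{\bf a}^\pm\|^*_{m+1,\alpha}\le C\rho^{2-\gamma},\qquad\|c^\pm\|^*_{m+1,\alpha}\le C\rho^{3-\gamma}.$$
Therefore
$$\mathcal R:=\tfrac12\nabla\cdot\big(H({\bf a}^++{\bf a}^-)\big)+c^+-{\bf a}^+\cdot\nabla h_1-c^-+{\bf a}^-\cdot\nabla h$$
satisfies $|\mathcal R|\le C\rho^{3-\gamma}$ in $B'_{2R}$ and $\|\mathcal R\|^*_{m,\alpha}\le C\rho^{3-\gamma}$ in $B'_R$. Let $\bar p$ solve
$$\cL\bar p=12\mathcal R\quad\text{in }B'_{2R},\qquad\bar p=0\quad\text{on }\partial B'_{2R}.$$
The barrier \eqref{barrier} gives $|\bar p|\le C\rho^{-1-\gamma}$. Interior Schauder estimates then give $\|\bar p\|^*_{m+2,\alpha}\le C\rho^{-1-\gamma}$ in $B'_{R/2}$. Define $\bv=(\bv',\bv^{(d)})$ by
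\begin{align*}
\bv'&:=(1-k){\bf a}^-+k{\bf a}^+-\tfrac12H^2k(1-k)\nabla\bar p\ \in\cS_{m+1}^{2-\gamma},\\
\bv^{(d)}&:=(1-k)c^-+kc^+\ \in\cS_{m+1}^{3-\gamma}.
\end{align*}
Then $\bv=\bu$ on the top and bottom, and $\partial_{x_d}^2\bv=\nabla\bar p$. The field $\bv$ need not be divergence free, but
$$\int_h^{\ep+h_1}\nabla\cdot\bv\,dx_d=\mathcal R-\tfrac1{12}\cL\bar p=0.$$
So $\bw=\bu-\bv$ and $q=p-\bar p$ solve \eqref{inhom} with
$${\bf f}=\Delta'\bv\in\cS_{m-1}^{-\gamma},\qquad g=-\nabla\cdot\bv\in\cS_m^{1-\gamma},\qquad\bar g=0.$$
By Lemma \ref{outer}, Proposition \ref{key} applies with $j=m-1$ and the exponents $\gamma-1<\gamma-\alpha$. It gives
\begin{equation}\label{rem}
|\nabla\bw|+\rho|q|\le C\rho^{\alpha-\gamma},\qquad\nabla^2\bw,\nabla q\in\cS_{m-1}^{\alpha-2-\gamma}.
\end{equation}

{\bf Step 2. Proof of \eqref{modeup}.} The first inequality follows from \eqref{rem} and the bounds for $(\bv,\bar p)$. They also give $\nabla^2\bu,\nabla p\in\cS_{m-1}^{-2-\gamma}$, so by \eqref{rules}
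$$|(\nabla')^{j-1}\nabla^2\bu|+|(\nabla')^{j-1}\nabla p|\le C\rho^{-1-j-\gamma}.$$
The Stokes system implies $\partial_{x_d}^2p=-\Delta'p$ and $\partial_{x_d}^2\bu=\nabla p-\Delta'\bu$. By repeated use of these identities, every entry of $\nabla^jp$ and $\nabla^{j+1}\bu$ is a linear combination of the derivatives just estimated.

{\bf Step 3. Proof of \eqref{modeas}.} Here $({\bf a}^-,c^-)=0$, ${\bf a}^+=\bU-(\ep+h_1)\bom$ and $c^+=V+\bom\cdot x'$. Hence $\mathcal R$ differs from the right side of \eqref{explicit} by $O(\rho^{3-\gamma+\alpha})$. Since $|H-\delta|+\rho|\nabla(H-\delta)|\le C\rho^{2+\alpha}$, we get
$$|\cL(\bar p-P_\bpsi)|\le C\rho^{3-\gamma+\alpha}\quad\text{in }B'_{2R},\qquad|\bar p-P_\bpsi|\le C\quad\text{on }\partial B'_{2R}.$$
The barrier \eqref{barrier} with exponent $\gamma-\alpha$ and the interior gradient estimate yield
$$|\bar p-P_\bpsi|+\rho|\nabla(\bar p-P_\bpsi)|\le C\rho^{\alpha-1-\gamma}.$$
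It follows that
$$\partial_{x_d}\bv'=\frac{{\bf a}^+}H+\Big(k-\frac12\Big)H\nabla\bar p={\bf S}_\bpsi+O(\rho^{\alpha-\gamma}).$$
The other entries of $\nabla\bv$ are $O(\rho^{1-\gamma})$. Together with \eqref{rem}, this proves \eqref{modeas}.
\end{proof}

\section{Estimates of the rigid motion $\bpsi^\ep$}\label{sec4}

For $\bpsi,\bchi\in\Psi$ put
$$a(\bpsi,\bchi):=2\int_\Omega e(\bu_\bpsi):e(\bu_\bchi),\qquad Q(\bchi):=-2\int_\Omega e(\bu_0):e(\bu_\bchi).$$
Integration by parts gives
\begin{equation}\label{force}
Q(\bchi)-a(\bpsi,\bchi)=\int_{\partial D_1}\bchi\cdot\sigma[\bu_\bpsi+\bu_0,p_\bpsi+p_0]\nu.
\end{equation}
So the third line of \eqref{main} is equivalent to
\begin{equation}\label{system}
a(\bpsi^\ep,\bchi)=Q(\bchi)\qquad\text{for all }\bchi\in\Psi.
\end{equation}
Extended by $\bpsi$ to $D_1$, the field $\bu_\bpsi$ is a divergence free element of $H^1_0(D)$. By Poincar\'e's inequality,
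\begin{equation}\label{coercive}
a(\bpsi,\bpsi)=\int_D|\nabla\bu_\bpsi|^2\ge C^{-1}\int_{D_1}|\bpsi(x)|^2\,dx\ge C^{-1}|\bpsi|^2.
\end{equation}
In particular \eqref{system} has a unique solution. Write $\bpsi^\ep=\bpsi_1^\ep+\bpsi_2^\ep+V^\ep\be_d$ with $\bpsi_\gamma^\ep\in\Psi_\gamma$, and let $(\bU^\ep,\bb^\ep)$ be the coordinates of $\bpsi_2^\ep$. We abbreviate $\ell=|\ln\ep|$.

\begin{prop}\label{motion}
Let $\|\bphi\|_{C^{m+1,\alpha}}\le1$. Then $|\bpsi^\ep|\le C$, $|\bpsi^\ep_2|\le C\ep\Lambda$ and $|V^\ep|\le C\ep^{3/2}\Lambda$. The limits $\bpsi^*$, $(\bu^*,p^*)$ and \eqref{defF} exist, and
\begin{equation}\label{limB}
\Big(\frac{\bU^\ep}{\ep\Lambda},\ \frac{\bb^\ep}{\ep\Lambda},\ \frac{V^\ep}{\ep^{3/2}\Lambda}\Big)\longrightarrow\cB[\bphi]\qquad\text{as }\ep\to0.
\end{equation}
\end{prop}

We first determine the behavior of the coefficients of \eqref{system}.

\begin{lemma}\label{coeff}
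Let $\bpsi\in\Psi_\gamma$ and $\bchi\in\Psi_{\tilde\gamma}$ be fixed, and let $\ep\to0$.

(i) If $\gamma+\tilde\gamma\le d$, or if $d=4$ and $\{\gamma,\tilde\gamma\}=\{2,3\}$, then $a(\bpsi,\bchi)$ has a finite limit $a^*(\bpsi,\bchi)$. If $1+\tilde\gamma\le d$, then $Q(\bchi)$ is bounded and has a limit $Q^*(\bchi)$.

(ii) Let $d=3$. Then $Q(\be_3)=O(\ell)$. Also $a(\bpsi,\be_3)=O(\ell)$ if $\gamma=1$, and $a(\bpsi,\be_3)=O(\ep^{(\alpha-1)/2})$ if $\gamma=2$. If $\bpsi,\bchi\in\Psi_2$ have coordinates $(\bU,\bb)$ and $(\tilde\bU,\tilde\bb)$, then
$$\frac{a(\bpsi,\bchi)}\ell\to\mathcal A(\bpsi,\bchi):=\frac\pi{\sqrt{\det M}}\Big(\bU\cdot\tilde\bU+\frac1{12}\,\bb\cdot M^{-1}\big(M+2(\tr M)\mathbb I\big)\tilde\bb\Big).$$

(iii) For $d=3,4,5$,
$$a(\be_d,\be_d)=\frac{3+o(1)}{\tr M\sqrt{\det M}}\times\begin{cases}\pi\ep^{-1},&d=3,\\\pi^2\ep^{-1/2},&d=4,\\\pi^2\ell,&d=5.\end{cases}$$
The bounds on $Q$ are uniform for $\|\bphi\|_{C^{m+1,\alpha}}\le1$.
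\end{lemma}

\begin{proof}
By Lemma \ref{outer}, the integrals over $\Omega\setminus\Omega_r$ are bounded and converge for each fixed $r$. By \eqref{modeup}, the integral over $\Omega_r$ is at most $C\int_{B'_r}\rho^{2-\gamma-\tilde\gamma}dx'$, with $\gamma=1$ in the case of $Q$. This is at most $Cr$ if $\gamma+\tilde\gamma\le d$, and at most $C\ell$ if $\gamma+\tilde\gamma=d+1$. We have proved (i), except for the case $d=4$, $\{\gamma,\tilde\gamma\}=\{2,3\}$, as well as the two $O(\ell)$ bounds in (ii).

For $\gamma,\tilde\gamma\in\{2,3\}$, \eqref{modeas} gives
\begin{equation}\label{density}
2\int_h^{\ep+h_1}e(\bu_\bpsi):e(\bu_\bchi)\,dx_d=\frac{\bU\cdot\tilde\bU}\delta+\frac{\delta^3}{12}\nabla P_\bpsi\cdot\nabla P_\bchi+O(\rho^{2+\alpha-\gamma-\tilde\gamma}).
\end{equation}
If $(\gamma,\tilde\gamma)=(2,3)$, then $\tilde\bU=0$, $P_\bpsi$ is odd and $P_\bchi$ is even. So the main term integrates to zero over $B'_r$. The error contributes $O(\ep^{(\alpha-1)/2})$ if $d=3$, and $O(r^\alpha)$ uniformly in $\ep$ if $d=4$. This settles the mixed terms.

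If $\gamma=\tilde\gamma$, we integrate \eqref{density} over $B'_R$, integrate by parts, and use \eqref{explicit}. The boundary terms are bounded. For $\gamma=2$ and $d=3$ we obtain
$$a(\bpsi,\bchi)=\int_{B'_R}\Big(\frac{\bU\cdot\tilde\bU}\delta+\frac{(\bb\cdot x')\,\big((M+2(\tr M)\mathbb I)\tilde\bb\cdot x'\big)}{6\delta^2}\Big)dx'+O(1).$$
The substitution $y'=M^{1/2}x'$ gives
$$\int_{B'_R}\frac{dx'}\delta=\frac{\pi\ell}{\sqrt{\det M}}+O(1),\qquad\int_{B'_R}\frac{x'\otimes x'}{\delta^2}\,dx'=\frac{\pi\ell\,M^{-1}}{2\sqrt{\det M}}+O(1),$$
and (ii) follows. For $\gamma=3$ we obtain
$$a(\be_d,\be_d)=\frac3{\tr M}\int_{B'_R}\frac{dx'}{\delta^2}+O\Big(1+\int_{B'_R}\rho^{\alpha-4}dx'\Big),$$
and the same substitution gives (iii).
\end{proof}

For a unit sphere translating along a plane, (ii) gives the drag $\frac{16}5\pi\ell$, in agreement with \cite{GCB}.

\begin{proof}[Proof of Proposition \ref{motion}]
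{\bf Case $d=3$.} Take $\bpsi_1^\ep$, $\ell\bpsi_2^\ep$ and $\ell\ep^{-1/2}V^\ep$ as unknowns in \eqref{system}, and multiply the equation with $\bchi=\be_3$ by $\ell\sqrt\ep$. If $a_{\gamma\tilde\gamma}$ denote the blocks of $a$, the matrix of the system is
$$\begin{pmatrix}a_{11}&\ell^{-1}a_{12}&\ell^{-1}\sqrt\ep\,a_{13}\\a_{21}&\ell^{-1}a_{22}&\ell^{-1}\sqrt\ep\,a_{23}\\\ell\sqrt\ep\,a_{31}&\sqrt\ep\,a_{32}&\ep\,a_{33}\end{pmatrix}\longrightarrow\begin{pmatrix}a^*_{11}&0&0\\a^*_{21}&\mathcal A&0\\0&0&\frac{3\pi}{\tr M\sqrt{\det M}}\end{pmatrix}.$$
The limit is invertible, by \eqref{coercive} and the positivity of $\mathcal A$. The right-hand side is bounded and tends to $(Q^*|_{\Psi_1},Q^*|_{\Psi_2},0)$. So the unknowns are bounded, and they tend to $(\bpsi^*,\hat\bpsi,0)$, where $\bpsi^*\in\Psi_1$ and $\hat\bpsi\in\Psi_2$ are determined by
\begin{equation}\label{lim3}
Q^*(\bchi)-a^*(\bpsi^*,\bchi)=\begin{cases}0,&\bchi\in\Psi_1,\\\mathcal A(\hat\bpsi,\bchi),&\bchi\in\Psi_2.\end{cases}
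\end{equation}
By Lemma \ref{outer}, $(\bu,p)$ tends to
\begin{equation}\label{ustar}
(\bu^*,p^*)=(\bpsi_\varphi+\bu^*_{\bpsi^*}+\bu_0^*,\ p^*_{\bpsi^*}+p_0^*).
\end{equation}
For $\bchi\in\Psi_2$ we have $|\bchi\cdot\nu|\le C\rho$ on the top of $\Omega_R$. By \eqref{modeup} with $\gamma=1$, the integrand of \eqref{force} with $\bpsi=\bpsi^*$ is therefore $O(|x'|^{-1})$ there. Dominated convergence shows that $\cF(\bchi)$ exists and that
$$\mathcal A(\hat\bpsi,\bchi)=\cF(\bchi)=\cF'\cdot\tilde\bU+\cT\cdot\tilde\bom,$$
where $(\tilde\bU,\tilde\bom)$ are the parameters of $\bchi$ in \eqref{rigid}. Choose first $\tilde\bom=(K_1+K)\tilde\bU$, so that $\tilde\bb=0$, and then $\tilde\bU=0$. The coordinates $(\bU,\bb)$ of $\hat\bpsi$ are found to satisfy
$$\frac\pi{\sqrt{\det M}}\,\bU=\cF'+(K_1+K)\cT,\qquad-\frac\pi{2\sqrt{\det M}}\,M^{-1}\bb=\cT.$$
This is \eqref{limB}.

{\bf Case $d=4,5$.} Take $\bpsi^\ep_1+\bpsi^\ep_2$ and $V^\ep/(\ep^{3/2}\Lambda)$ as unknowns. Here $\ep^{3/2}\Lambda$ equals $\sqrt\ep$ or $1/\ell$. By Lemma \ref{coeff} and \eqref{coercive}, the matrix again tends to an invertible block triangular one. So the unknowns are bounded, and they tend to $\bpsi^*\in\Psi_1\oplus\Psi_2$ and $V_\infty\in\R$, determined by
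\begin{equation}\label{lim45}
Q^*(\bchi)-a^*(\bpsi^*,\bchi)=\begin{cases}0,&\bchi\in\Psi_1\oplus\Psi_2,\\\frac{3\pi^2}{\tr M\sqrt{\det M}}\,V_\infty,&\bchi=\be_d.\end{cases}
\end{equation}
Again \eqref{ustar} holds. Consider \eqref{force} with $\bpsi=\bpsi^*$ and $\bchi=\be_d$. On the top of $\Omega_r$ we have $\nu\,dS=(\nabla h_1,-1)\,dx'$. By Proposition \ref{modes}, this part of the integral equals
$$\int_{B'_r}\big(P_{\bpsi^*}+O(\rho^{\alpha-3})\big)\,dx'=O(r^\alpha)$$
uniformly in $\ep$, because $P_{\bpsi^*}$ is odd. Letting $\ep\to0$ and then $r\to0$, we find that $\cF(\be_d)$ exists and equals $Q^*(\be_d)-a^*(\bpsi^*,\be_d)$. Since $\ep\Lambda=1$ for $d=4$ and $\ep\Lambda\to\infty$ for $d=5$, \eqref{limB} follows.

{\bf Case $d\ge6$.} All coefficients converge, and $a^*$ is positive definite by \eqref{coercive}. Hence $\bpsi^\ep$ is bounded and tends to the solution of
\begin{equation}\label{lim6}
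Q^*(\bchi)-a^*(\bpsi^*,\bchi)=0,\qquad\bchi\in\Psi.
\end{equation}
As $\ep^{3/2}\Lambda=1$ and $\ep\Lambda\to\infty$, this gives \eqref{ustar} and \eqref{limB}.
\end{proof}

\section{Proof of the upper bounds and lower bounds}\label{sec5}

\subsection{Upper bounds and asymptotics}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{decomp} and \eqref{modeup}, in $\Omega_R$,
$$|\nabla\bu|+\rho|p|+\sum_{j=1}^m\rho^{j+1}\big(|\nabla^{j+1}\bu|+|\nabla^jp|\big)\le C\Big(\frac{1+|\bpsi^\ep_1|}\rho+\frac{|\bpsi^\ep_2|}{\rho^2}+\frac{|V^\ep|}{\rho^3}\Big).$$
By Proposition \ref{motion}, $|\bpsi_1^\ep|\le C$, and the pair $(|\bpsi^\ep_2|,|V^\ep|)$ is bounded by a constant times
$$(1/\ell,\sqrt\ep/\ell),\qquad(1,\sqrt\ep),\qquad(1,1/\ell),\qquad(1,1)$$
for $d=3$, $d=4$, $d=5$ and $d\ge6$, respectively. Since $\sqrt\ep\le\rho$, the right side is at most $C\Theta$. Outside $\Omega_R$ we use Lemma \ref{outer}.
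\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Proposition \ref{motion} gives the existence of the limits, and it shows that $\cB$ is linear and bounded. Apply \eqref{modeas} to $\bpsi^\ep_2$ and $V^\ep\be_d$, and \eqref{modeup} to the remaining parts of \eqref{decomp}. In $\Omega_R$ this gives
\begin{align*}
|\nabla\bu-{\bf S}_{\bpsi^\ep}\otimes\be_d|+\rho|p-P_{\bpsi^\ep}|&\le C\big(\rho^{-1}+\ep\Lambda\rho^{\alpha-2}+\ep^{3/2}\Lambda\rho^{\alpha-3}\big)\\
&\le C\ep^{\alpha/2}\Lambda.
\end{align*}
In the variables $y'=x'/\sqrt\ep$ and $t=k(x)$, the functions $\Lambda^{-1}{\bf S}_{\bpsi^\ep}$ and $\sqrt\ep\,\Lambda^{-1}P_{\bpsi^\ep}$ are the profiles $\hat{\bf S}$ and $\hat P$, with $\cB[\bphi]$ replaced by the left side of \eqref{limB}. The profiles are linear in these parameters, with bounded coefficients. So \eqref{limB} yields the first two formulas. The third follows because $|e(\bu)|\le C\Lambda$.
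\end{proof}

\subsection{Lower bounds}
The following lemma shows that the blow-up factor is nontrivial. Let $\Psi^\sharp=\Psi_1\oplus\Psi_2$ if $d=3$, and $\Psi^\sharp=\Psi$ if $d\ge4$.

\begin{lemma}\label{onto}
Let $\Sigma\subset\partial D\setminus\{0\}$ be open and nonempty. Every linear functional on $\Psi^\sharp$ equals $Q^*$ for some admissible $\bphi$ with compact support in $\Sigma$.
\end{lemma}

\begin{proof}
For such data $\bpsi_\varphi=0$. Integration by parts and Lemma \ref{outer} give
$$Q^*(\bchi)=-\int_\Sigma\bphi\cdot\sigma[\bu^*_\bchi,p^*_\bchi]\nu.$$
If the lemma fails, there is $\bchi\in\Psi^\sharp\setminus\{0\}$ for which this vanishes for all such $\bphi$. The only constraint on $\bphi$ is that its flux is zero, so $\sigma[\bu^*_\bchi,p^*_\bchi]\nu=c_0\nu$ on $\Sigma$ for a constant $c_0$. Thus both the velocity and the traction of $(\bu^*_\bchi,p^*_\bchi+c_0)$ vanish on $\Sigma$.

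The extension of this pair by zero is then a weak solution of the Stokes system in a small ball centered on $\Sigma$. Such solutions are real analytic, so it vanishes in the ball. As $\Omega^0$ is connected, $\bu^*_\bchi\equiv0$. But $\bu^*_\bchi=\bchi$ on $\partial D_1^0\setminus\{0\}$, so $\bchi=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm2},
$$\frac{\|\nabla\bu\|}\Lambda\to\sup|\hat{\bf S}|,\qquad\frac{\sqrt\ep}\Lambda\inf_{c_0}\|p+c_0\|\to\frac12\osc_{\R^n}\hat P.$$
The corresponding limit for the stress is $\frac12|\mathbb I|\osc\hat P$. Now $\hat P$ is constant exactly when $(\hat\bb,\hat V)=0$, and $\hat{\bf S}\equiv0$ exactly when $\cB[\bphi]=0$. This proves (i), and also (ii) apart from the derivatives.

Suppose that $(\hat\bb,\hat V)\ne0$. Choose a unit vector $\xi\in\R^n$ such that $s\mapsto\hat P(s\xi)$ is not identically zero. For a small fixed $s_0>0$, the segment
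$$\{(\sqrt\ep\,s\xi,\ep/2):\ |s|\le s_0\}$$
lies in $\Omega_R$. The function $\hat P(s\xi)$ is analytic on $\R$ and tends to zero at infinity, so it is not a polynomial on $[-s_0,s_0]$. Hence one of its $j$-th finite differences, with nodes in this interval, is nonzero.

By Theorem \ref{thm2}, the corresponding difference of $p$ along the segment has modulus at least $c\Lambda/\sqrt\ep$. It is also at most $C\ep^{j/2}\|\nabla^jp\|$. Thus $\|\nabla^jp\|\ge c\Lambda\ep^{-(j+1)/2}$. The bounds for $\nabla^{j+1}\bu$ and $\nabla^j\sigma$ follow from $\Delta\bu=\nabla p$ and $\tr\sigma[\bu,p]=-d\,p$.

It remains to prove (iii). By Lemma \ref{onto}, $Q^*$ can be prescribed arbitrarily with data supported in $\Sigma$. Hence so can the solutions $(\bpsi^*,\hat\bpsi)$ of \eqref{lim3}, $(\bpsi^*,V_\infty)$ of \eqref{lim45}, and $\bpsi^*$ of \eqref{lim6}. The range of $\cB$ is therefore
$$\R^2\times\R^2\times\{0\}\ \ (d=3),\qquad\R^3\times\R^3\times\R\ \ (d=4),\qquad\{0\}\times\{0\}\times\R\ \ (d\ge5).$$
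Since $\cB$ is bounded and linear, the codimensions follow.
\end{proof}

\section{The case of two suspended particles}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm4}]
The set $D\setminus\overline{D_2}$ satisfies the assumptions made on the container in Section \ref{sub11}, so Sections \ref{sec2} and \ref{sec3} apply to it. For $\bpsi,\bet\in\Psi$, let $\bu_\bpsi$, $\bu^c_\bet$ and $\bu_0$ be the Stokes flows in $\Omega$ whose values on $(\partial D_1,\partial D_2,\partial D)$ are
$$(\bpsi,0,0),\qquad(\bet,\bet,0),\qquad(0,0,\bphi),$$
respectively. Then $\bu=\bu_{\bpsi^\ep}+\bu^c_{\bet^\ep}+\bu_0$, where $\bet^\ep$ is the rigid motion of $D_2$. The flows $\bu_0$ and $\bu^c_\bet-\bet$ vanish on both particles. Hence Lemma \ref{outer} and \eqref{modeup} with $\gamma=1$ hold for $\bu_0$ and $\bu^c_\bet$.

Define $a$ and $Q$ on $\Psi\times\Psi$ by using $\bu_\bpsi+\bu^c_\bet$ in place of $\bu_\bpsi$. The balance conditions on the two particles then take the form \eqref{system}. Inequality \eqref{coercive} persists, since the $H^1_0(D)$ norm controls $\bet$ on $D_2$ and $\bpsi+\bet$ on $D_1$. In Sections \ref{sec4} and \ref{sec5}, the flows associated with $\Psi_1$ enter the estimates only through Lemma \ref{outer} and \eqref{modeup} with $\gamma=1$. Those arguments therefore apply with $\Psi_1$ replaced by $\Psi_1\times\Psi$. In Lemma \ref{onto}, unique continuation gives $\bu^*_\bchi+\bu_\bet^{c*}\equiv0$. The values on $\partial D_2$ then give $\bet=0$, and those on $\partial D_1^0$ give $\bchi=0$. This proves the first assertion.

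Now let $d=3$ and let $h,h_1$ be radial. We apply Proposition \ref{key} with $j=m-1$, $\gamma_0=-1/2$ and $\gamma=0$. It applies directly to $\bu_0$ and $\bu^c_\bet-\bet$. For $\bpsi=(Ax',0)\in\Psi_1$, put $\bv=k\bpsi\in\cS^1_{m+1}$. Since $\nabla'k$ is parallel to $x'$ and $\partial_{x_3}^2\bv=0$, we have
$$\nabla\cdot\bv=0,\qquad\Delta\bv=\Delta'\bv\in\cS^{-1}_{m-1},\qquad\nabla^2\bv\in\cS^{-2}_{m-1}.$$
So the proposition applies to $(\bu_\bpsi-\bv,p_\bpsi)$ as well.

For each of $\bu_0$, $\bu^c_\bet$ and $\bu_\bpsi$ with $\bpsi\in\Psi_1$, the second derivatives of the velocity and the gradient of the pressure thus belong to $\cS^{-2}_{m-1}$. As in Step 2 of the proof of Proposition \ref{modes}, their contribution to $|\nabla^{j+1}\bu|+|\nabla^jp|$ is at most $C\rho^{-1-j}$. By Propositions \ref{modes} and \ref{motion}, the contribution of $\bpsi^\ep_2+V^\ep\be_3$ is at most $C\ell^{-1}\rho^{-3-j}$. This proves \eqref{radial}.
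\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964).

\bibitem{AKKY} H. Ammari, H. Kang, D.W. Kim and S. Yu, Quantitative estimates for stress concentration of the Stokes flow between adjacent circular cylinders, SIAM J. Math. Anal. 55 (2023).

\bibitem{BJL} J.G. Bao, H.J. Ju and H.G. Li, Optimal boundary gradient estimates for Lam\'e systems with partially infinite coefficients, Adv. Math. 314 (2017).

\bibitem{BLL} J.G. Bao, H.G. Li and Y.Y. Li, Gradient estimates for solutions of the Lam\'e system with partially infinite coefficients, Arch. Ration. Mech. Anal. 215 (2015).

\bibitem{Cox} R.G. Cox, The motion of suspended particles almost in contact, Int. J. Multiphase Flow 1 (1974).

\bibitem{DLTZ2} H.J. Dong, H.G. Li, H.J. Teng and P.H. Zhang, Optimal higher derivative estimates for Stokes equations with closely spaced rigid inclusions, arXiv:2412.09135.

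\bibitem{DLTZ} H.J. Dong, H.G. Li, H.J. Teng and P.H. Zhang, Higher derivative estimates for Stokes equations with closely spaced rigid inclusions in three dimensions, arXiv:2512.00866.

\bibitem{DLY} H.J. Dong, Y.Y. Li and Z.L. Yang, Optimal gradient estimates of solutions to the insulated conductivity problem in dimension greater than two, arXiv:2110.11313.

\bibitem{Galdi} G.P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.

\bibitem{GM} M. Giaquinta and G. Modica, Non linear systems of the type of the stationary Navier--Stokes system, J. Reine Angew. Math. 330 (1982).

\bibitem{GT} D. Gilbarg and N.S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 2001.

\bibitem{GCB} A.J. Goldman, R.G. Cox and H. Brenner, Slow viscous motion of a sphere parallel to a plane wall I, II, Chem. Eng. Sci. 22 (1967).

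\bibitem{HK} M. Hillairet and T. Kela\"{\i}, Justification of lubrication approximation: an application to fluid/solid interactions, arXiv:1506.04690.

\bibitem{LX2} H.G. Li and L.J. Xu, Estimates for stress concentration between two adjacent rigid inclusions in two-dimensional Stokes flow, arXiv:2204.00254.

\bibitem{LX} H.G. Li and L.J. Xu, Estimates for stress concentration between two adjacent rigid inclusions in Stokes flow, arXiv:2310.09498.

\bibitem{LXZ2} H.G. Li, L.J. Xu and P.H. Zhang, Stress blow-up analysis when a suspending rigid particle approaches the boundary in Stokes flow: 2D case, arXiv:2305.13793.

\bibitem{LXZ} H.G. Li, L.J. Xu and P.H. Zhang, Stress blow-up analysis when suspending rigid particles approach boundary in 3D Stokes flow, arXiv:2306.03591.

\bibitem{Zhao} Z.W. Zhao, Stress concentration factors for the Stokes flow with two nearly touching rigid particles, arXiv:2205.10776.

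\end{thebibliography}

\end{document}
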